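\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\red}{/\!\!/}
\newcommand{\Cob}{\mathcal{C}ob}
\newcommand{\Hamhat}{\widehat{\mathcal{H}am}}
\newcommand{\Hamg}{\widehat{\mathcal{H}am}{}^{\mathrm{gpd}}}
\newcommand{\MT}{\mathcal{MT}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
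\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\title[Gluing equals reduction]{Symplectic groupoids, and a (1+1+1) field theory in which gluing equals reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cazassus used extended moduli spaces of flat $SU(2)$-connections to build a quasi 2-functor from cobordisms of dimension $1+1+1$ to a 2-category of Lie groups, Hamiltonian manifolds and Lagrangian correspondences. It is well defined only up to deleting submanifolds of codimension 3. We construct a genuine symmetric monoidal 2-functor, for every Lie group with an invariant nondegenerate symmetric bilinear form on its Lie algebra. Surfaces are still sent to finite-dimensional symplectic manifolds, but the circle is sent to a symplectic groupoid.

We also prove that Lie groups cannot suffice: no field theory with values in the original category assigns the $SU(2)$-character variety to the torus. For compact groups this holds even if cylinders need not act as identities. This answers a question of Cazassus.
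\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Flat connections on a closed oriented surface form a symplectic space \cite{AB}, and those which extend over a bounding 3-manifold form a Lagrangian in it. This is the geometry behind the Atiyah--Floer conjecture, and behind Wehrheim and Woodward's treatment of Floer homology as a field theory \cite{WW}. For trivial bundles these spaces are singular. One remedy is to cut the surface open. The extended moduli spaces $\N(\Sigma)$ of Huebschmann and Jeffrey \cite{Hu,Je} are smooth, and Manolescu and Woodward used them to define Floer homology groups \cite{MaW}.

Cazassus \cite{Ca} organized these spaces, for $G=SU(2)$, into a theory of dimension $1+1+1$. Its target $\Hamhat$ is built from Lie groups, Hamiltonian manifolds and Lagrangian correspondences, and its first two levels are a real version of the category of Moore and Tachikawa \cite{MT}. When two surfaces are glued along $m$ circles, one only has
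\[
(\N(\Sigma)\times\N(S))\red SU(2)^m=\N(\Sigma\cup S)\setminus C,
\]
where $C$ has codimension 3. The main result of \cite{Ca} is accordingly a \emph{quasi} 2-functor. It is defined on decomposed cobordisms, and is independent of the decomposition up to deleting submanifolds of codimension 3.

This ambiguity is large. The identity of $SU(2)$ is $T^*SU(2)$, whose zero section has codimension 3. Inserting this identity next to a disc and deleting the zero section makes the value of a closed surface equivalent, in the sense of \cite[\S5.2]{Ca}, to the empty manifold. In \cite[\S6.1]{Ca} Cazassus asks whether other Hamiltonian manifolds could give a true 2-functor to $\Hamhat$ which still recovers the character varieties of closed surfaces.

Exact gluing is known in other settings. It holds for Hamiltonian loop group spaces \cite{Do,MeW}, which are infinite-dimensional. It holds for quasi-Hamiltonian spaces \cite{AMM}, which are not symplectic; Maiza \cite{Ma} has assembled these into a theory of dimension $1+1$. For reductive algebraic groups, Calaque, Haugseng and Scheimbauer \cite{CHS} construct a fully extended theory with values in derived stacks (see also \cite{Sa}). Maiza and Mayrand \cite{MM} obtain a $(1+1)$ theory in real Hamiltonian manifolds, but it is built from cotangent bundles and does not give character varieties.

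We keep smooth, finite-dimensional symplectic manifolds and embedded Lagrangians, and enlarge the class of objects. In the 2-category $\Hamg$ defined below:
\begin{itemize}
\item objects are finite families of symplectic groupoids, a Lie group $K$ corresponding to $T^*K\rightrightarrows\kk^*$;
\item 1-morphisms are Hamiltonian manifolds, with some reductions left unperformed;
\item 2-morphisms are sequences of invariant Lagrangian correspondences, modulo embedded composition.
\end{itemize}
As in $\Hamhat$, a morphism has a \emph{reduced space}, the topological space obtained by forcing all reductions and compositions.

\begin{mainthm}\label{thm:A}
Let $G$ be a Lie group whose Lie algebra carries an $\Ad$-invariant nondegenerate symmetric bilinear form. There is a symmetric monoidal 2-functor
\[
\Phi\colon\Cob_{1+1+1}\longrightarrow\Hamg
\]
with the following properties.
\begin{enumerate}
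\item The circle is sent to a symplectic groupoid $\Gamma$, which is proper if $G$ is compact.
\item A surface without closed components is sent to a single Hamiltonian manifold $N(\Sigma)$. If $\Sigma$, $S$ and their gluing along $m$ circles are such surfaces, then $N(\Sigma\cup S)=(N(\Sigma)\times N(S))\red\Gamma^m$.
\item If $Y$ is a closed connected manifold of dimension 2 or 3, the reduced space of $\Phi(Y)$ is $\Hom(\pi_1Y,G)/G$.
\item For $G=SU(2)$, one can choose $\Phi$ so that $\N(\Sigma)$ is an open and closed symplectic submanifold of $N(\Sigma)$.
\end{enumerate}
\end{mainthm}

This covers all compact groups, connected or not, and groups such as $SL(2,\rr)$ and $SL(2,\mathbb{C})$. The second theorem shows that the change of objects is necessary. Field theories are understood to take disjoint unions to products; precise definitions are in Section~\ref{sec:nogo}.

\begin{mainthm}\label{thm:B}
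Consider a $(1+1)$ field theory with values in Lie groups and Hamiltonian manifolds. Suppose either that cylinders are sent to identities, or that all the groups involved are compact. If the reduced space assigned to the torus is compact Hausdorff, then it is finite.
\end{mainthm}

If $G$ is compact of positive dimension, $\Hom(\zz^2,G)/G$ is compact Hausdorff and infinite. So the answer to Cazassus's question is no, already in dimension $1+1$. The second case of Theorem~\ref{thm:B} matters because the theory of \cite{Ca} does not itself send cylinders to identities.

Several ingredients come from earlier work. The manifolds $N(\Sigma)$ are a version of the cross-sections of Meinrenken and Woodward \cite{MeW}. Recording the relations between cross-sections in a groupoid is an instance of Xu's Morita theory \cite{Xu}; see also \cite{Zu}. Symplectic groupoids appear as objects of a 2-category in \cite{La}, and as values of $(1+1)$ theories in \cite{CM}. Formal completion and the use of Cerf theory follow \cite{WW,Ca}. What we add in Theorem~\ref{thm:A} is the exact theory in dimension $1+1+1$. Its proof rests on one composition result for handlebodies, Proposition~\ref{prop:glue}, which yields all the Cerf relations.

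\medskip
\paragraph{\underline{Organization of the paper}}
Section~\ref{sec:cat} defines $\Hamg$. Section~\ref{sec:moduli} constructs the moduli spaces, and Section~\ref{sec:functor} proves Theorem~\ref{thm:A}. Section~\ref{sec:nogo} proves Theorem~\ref{thm:B} and is independent of the others. Section~\ref{sec:future} lists what is left open.

\section{Definition of the 2-category}\label{sec:cat}

Manifolds are finite-dimensional, Hausdorff and second countable, and their components may have different dimensions. Submanifolds are embedded. Since $\Cob_{1+1+1}$ is a weak 2-category, ``2-category'' and ``2-functor'' mean bicategory and pseudofunctor. Morphisms in these are composed from left to right, as in \cite{Ca}. Arrows of a groupoid are composed like maps.

\subsection{Simple morphisms}

A \emph{symplectic groupoid} is a Lie groupoid $s,t\colon\Gamma\rightrightarrows X$ with a symplectic form for which the graph of multiplication is Lagrangian in $\Gamma\times\Gamma\times\Gamma^-$. Here $\Gamma^-$ is the same groupoid with the opposite form. Inversion is then antisymplectic. A \emph{Hamiltonian $\Gamma$-manifold} \cite{MiW} is a symplectic manifold $M$ with an action of $\Gamma$ along a moment map $\mu\colon M\to X$, such that $\{(\gamma,m,\gamma m)\}$ is Lagrangian in $\Gamma\times M\times M^-$. Then $M^-$ is a Hamiltonian $\Gamma^-$-manifold. For $\Gamma=T^*K$ one recovers Hamiltonian $K$-manifolds.

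Let $M$ be a Hamiltonian $\Gamma^-\times\Gamma$-manifold, with moment map $(\mu^-,\mu^+)$. Then $\Gamma$ acts diagonally on $\{\mu^-=\mu^+\}$. We call a subset of $M$ \emph{balanced} if it lies in this locus and is invariant. For $T^*K$, this means invariant and contained in the zero level of the diagonal moment map.

A \emph{principal $\Gamma$-bundle} is an invariant surjective submersion $F\to F'$ for which the action gives a diffeomorphism $\Gamma\times_XF\to F\times_{F'}F$.

\begin{defi}\label{def:simple}
An \emph{object} is a finite family $(\Gamma_a)_{a\in A}$ of symplectic groupoids. We write $\Gamma_A$ for the family and for its product.
\begin{itemize}
\item A \emph{1-morphism} $(M,I)\colon\Gamma_A\to\Gamma_B$ consists of a finite family $\Gamma_I$, whose indices are called \emph{labels}, and a Hamiltonian manifold $M$ for
\[
\Gamma_A^-\times\Gamma_B\times\Gamma_I^-\times\Gamma_I .
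\]
The individual factors of this product are the \emph{legs} of $M$, so each label has two legs. For $D\subset I$, let $Z_D(M)$ be the locus where the two moment maps of each label in $D$ agree. Put $Z(M)=Z_I(M)$.
\item The \emph{composition} of $(M,I)\colon\Gamma_A\to\Gamma_B$ with $(N,I')\colon\Gamma_B\to\Gamma_{B'}$ is $M\circ N=(M\times N,\,I\sqcup B\sqcup I')$. The \emph{tensor product} is concatenation of families on objects, and $(M\times N,I\sqcup I')$ on 1-morphisms.
\item A \emph{simple 2-morphism} $(M,I)\Rightarrow(M',I')$ consists of a bijection between subsets of $I$ and $I'$ preserving the groupoids, and a Lagrangian submanifold $L\subset M^-\times M'$, subject to the following condition. Say that the labels matched by the bijection \emph{persist}, that the other labels of $I$ \emph{die}, and that the other labels of $I'$ \emph{are born}. Pair the two legs of each dying or newborn label with each other. Pair every other leg of $M$ with the corresponding leg of $M'$. Then $L$ must be balanced for every pair.
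\end{itemize}
\end{defi}

The transpose $L^T$ of a simple 2-morphism is simple. Now let $L\colon M_0\Rightarrow M_1$ and $L'\colon M_1\Rightarrow M_2$ be simple, and let $J$ be the set of labels of $M_1$ which are born in $L$ and die in $L'$. The groupoid $\Gamma_J$ acts on $F=L\times_{M_1}L'$ through the middle coordinate.

\begin{defi}\label{def:embedded}
The composition of $L$ and $L'$ is \emph{embedded} if:
\begin{itemize}
\item $F$ is a submanifold of $L\times L'$ whose tangent spaces are the fibre products of those of $L$ and $L'$;
\item the projection $F\to M_0\times M_2$ is a principal $\Gamma_J$-bundle over a submanifold $L''$.
\end{itemize}
\end{defi}

The tangent spaces of $L''$ are compositions of linear Lagrangian relations, so $L''$ is Lagrangian. Following each leg through $M_1$ shows that it is balanced for the composite partial bijection. So $L''$ is a simple 2-morphism. For $J=\emptyset$ this is the embedded composition of \cite{WW}, because a clean composition whose projection is an immersion is transverse.

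\begin{defi}
A \emph{reduction} is a simple 2-morphism $\rho\colon(M,I\sqcup D)\Rightarrow(M',I)$, in which $I$ persists and $D$ dies, which is the graph of a principal $\Gamma_D$-bundle $Z_D(M)\to M'$. We then write $M'=M\red\Gamma_D$. An \emph{isomorphism} is a reduction with $D=\emptyset$.
\end{defi}

\subsection{Completion}

\begin{defi}
The objects and 1-morphisms of $\Hamg$ are those of Definition~\ref{def:simple}. Its 2-morphisms are words $L_1\cdots L_n$ of composable simple 2-morphisms, modulo the following relations.
\begin{enumerate}
\item[(R1)] The diagonal $\Delta_M$, with all labels persisting, is the identity.
\item[(R2)] $LL'=L''$ for every embedded composition.
\item[(R3)] For every reduction $\rho$, the word $\rho\rho^T$ is the identity.
\end{enumerate}
\end{defi}

The composition $\rho^T\rho$ is embedded and equal to the diagonal, so reductions are invertible.

\begin{remark}
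A sequence of Hamiltonian manifolds in the sense of \cite[\S3.2]{Ca} is a 1-morphism whose labels are the intermediate groups. A generalized Lagrangian correspondence there is a simple 2-morphism with no persistent label, and an identification 2-morphism is a reduction. Two correspondences lying in the zero level of the same moment map are in general not transverse. This is why Definition~\ref{def:embedded} works modulo $\Gamma_J$.
\end{remark}

We use the following result of Hansen and Shulman \cite[Theorems 1.1, 1.2 and Remark 5.13]{HS}. A symmetric monoidal pseudo double category in which every tight morphism has a companion has an underlying symmetric monoidal 2-category. A strong symmetric monoidal double functor between two such induces a symmetric monoidal 2-functor. Our tight morphisms are the bijections of index sets preserving the groupoids. They act on everything by renaming, and a cell is a 2-morphism from one 1-morphism to a renaming of another. The companion of a bijection is the unit 1-morphism with one side renamed.

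\begin{prop}
With the operations above, $\Hamg$ is a symmetric monoidal 2-category.
\end{prop}

\begin{proof}
If $L\colon M\Rightarrow M'$ is simple, so is $L\times\Delta_N\colon M\circ N\Rightarrow M'\circ N$, with all the new labels persisting. This operation preserves diagonals, embedded compositions and reductions, and so does its analogue on the other side. Both compositions of $L\times\Delta$ and $\Delta\times L'$ are embedded and equal to $L\times L'$. Hence $\circ$ is a bifunctor, and likewise $\otimes$.

The composition of an isomorphism with a simple 2-morphism is embedded, and transports the latter. So the isomorphisms which rebracket and permute factors are natural. They provide the associator of $\circ$, the constraints of $\otimes$ and the interchange between them. The axioms involving only these hold because they hold for cartesian products.

The unit $U$ of $\Gamma_A$ is the manifold $\Gamma_A$, with no labels and with the action $(\delta,\gamma)\cdot u=\gamma u\delta^{-1}$ of $\Gamma_A^-\times\Gamma_A$. The maps
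\[
r_M(m,u)=um,\qquad l_M(u,m)=u^{-1}m
\]
are principal bundles, and their graphs are Lagrangian by the definition of a Hamiltonian action. They define reductions $r_M\colon M\circ U\Rightarrow M$ and $l_M\colon U\circ M\Rightarrow M$. For a simple $L\colon M\Rightarrow M'$, the compositions $r_ML$ and $(L\times\Delta)r_{M'}$ are embedded, because $s$ and $t$ are submersions. Since $L$ is balanced, both equal $\{((m,u),m'):(um,m')\in L\}$. So $r$ is natural, and similarly $l$.

The triangle axiom reads $r_M\circ N=M\circ l_N$. Both sides are natural in $M$, we have $M\cong M\circ U$, and $r_{M\circ U}=M\circ r_U$. So it suffices to treat $M=U$. Follow both sides by the invertible $l_N$. Both compositions are embedded, and both are the reduction $(u_1,u_2,n)\mapsto(u_2u_1)^{-1}n$.

Finally, $U$, $r$ and $l$ for a tensor product are the products of those for the factors. This gives the remaining axioms of a symmetric monoidal double category, and we apply \cite{HS}.
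\end{proof}

\subsection{Reduced spaces}

The reduced space of $(M,I)$ is $Z(M)/\Gamma_I$. Let $w=L_1\cdots L_n$ be a word passing through $M_0,\dots,M_n$. A \emph{strand} of $w$ is a maximal chain of labels matched by persistence. The groupoid of each strand acts on
\[
Z(w)=\Big\{(m_j)\in\prod_jZ(M_j)\;:\;(m_{j-1},m_j)\in L_j\Big\},
\]
simultaneously on all the $m_j$ through which the strand passes. The reduced space of $w$ is the quotient of $Z(w)$ by all the strands.

\begin{lemma}
Up to homeomorphism, the reduced space of $w$ depends only on the 2-morphism that $w$ represents.
\end{lemma}

\begin{proof}
This is clear for (R1). If $w'$ is obtained from $w$ by (R2), then $Z(w)\to Z(w')$ is pulled back from the principal $\Gamma_J$-bundle $F\to L''$, and $w'$ has lost exactly the strands $J$. For (R3), a point of $Z(w)$ contains two points $m,m'$ in the same fibre of $\rho$. A unique arrow of $\Gamma_D$, depending continuously on the point, carries $m'$ to $m$. Letting it act through the strands born in $\rho^T$ retracts $Z(w)$ onto $\{m=m'\}=Z(w')$. This induces a homeomorphism of the quotients.
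\end{proof}

\section{Moduli spaces of connections}\label{sec:moduli}

Fix $G$ as in Theorem~\ref{thm:A}, with form $\langle\cdot,\cdot\rangle$ on $\g$. Circles are parametrized by $S^1=\rr/\zz$.

\subsection{Moduli space of a closed 1-manifold}

Let $X$ be a manifold. Suppose each of its components carries a principal $G$-bundle $Q\to S^1$, with a marked point over $0$, and a smooth family of connections $\nabla^x$ on $Q$. Write $h(x)\in G$ for the holonomy of $\nabla^x$ and $d_x$ for its covariant derivative on $\ad Q$. Write $\dot\nabla(v)\in\Omega^1(S^1;\ad Q)$ for the derivative of the family along $v\in T_xX$.

\begin{defi}
We call $X$ a \emph{transversal} if the following hold.
\begin{enumerate}
\item[(T1)] The map $q\colon X\times G\to G$, $q(x,g)=g^{-1}h(x)g$, is a surjective submersion.
\item[(T2)] Let $\xi\in\Omega^0(S^1;\ad Q)$ and $v\in T_xX$. If $d_x\xi=\dot\nabla(v)$ and $\int_{S^1}\langle\xi,\dot\nabla(w)\rangle=0$ for all $w\in T_xX$, then $\xi=0$ and $v=0$.
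\end{enumerate}
\end{defi}

\begin{lemma}
Transversals exist.
\end{lemma}

\begin{proof}
Given $g\in G$, choose a bundle $Q$ with a connection $\nabla$ of holonomy $g$. Choose a complement $W$ of the exact forms in $\Omega^1(S^1;\ad Q)$, and consider the family $\nabla+W$. The differential of holonomy identifies $W\cong H^1(S^1;\ad Q)$ with the normal space at $g$ to its conjugacy class. So $q$ is a submersion over a neighbourhood of $\nabla$.

At $x=\nabla$, the equation $d_x\xi=\dot\nabla(v)$ forces $v=0$ and $\xi$ parallel. There (T2) is Poincar\'e duality between $H^0$ and $H^1$. In general, evaluating $\xi$ at $0$ identifies the solutions $(\xi,v)$ with the kernel of $dq$ at $(x,1)$. These kernels form a vector bundle near $\nabla$, so (T2) holds near $\nabla$.

We have found a family satisfying everything except surjectivity, for which the image of $q$ is an open set containing $g$. Take the disjoint union of countably many such families whose images cover $G$.
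\end{proof}

Fix a transversal $X$. Let $\Gamma\rightrightarrows X$ be the groupoid of isomorphisms between the bundles with connection in the family. Such an isomorphism is determined by its value over $0$, so
\[
\Gamma=\{(x,g,y)\in X\times G\times X:\ h(x)=gh(y)g^{-1}\}.
\]
By (T1), $\Gamma$ is a Lie groupoid and $q$ is a principal $\Gamma$-bundle. If $G$ is compact then $\Gamma$ is proper.

\begin{defi}
Let $Y$ be a compact manifold, and $c$ a finite family of disjoint embedded circles meeting every component. A \emph{framing} of a flat $G$-bundle $P$ along $\ell\in c$ is a point $x_\ell\in X$ together with an isomorphism from $P|_\ell$ to $(Q,\nabla^{x_\ell})$. Let $R(Y,c)$ be the set of isomorphism classes of flat bundles framed along $c$.
\end{defi}

The groupoid $\Gamma^c$ acts on $R(Y,c)$ by changing the framings. Let $\Pi(Y,c)$ be the fundamental groupoid on the base points $\ell(0)$. Holonomy gives
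\begin{equation}\label{eq:hol}
R(Y,c)=X^c\times_{G^c}\Hom(\Pi(Y,c),G),
\end{equation}
and we topologize $R(Y,c)$ accordingly. A framing along one circle of an embedded annulus $S^1\times[0,1]$ determines, by parallel transport, a framing along each parallel circle. We use this without comment.

\begin{lemma}\label{lem:R}
Suppose that $Y$ has the homotopy type of a graph.
\begin{enumerate}
\item $R(Y,c)$ is a manifold of dimension $\sum_\ell\dim_{x_\ell}X-\chi(Y)\dim G$.
\item For a further family of circles $J$, the forgetful map $R(Y,c\sqcup J)\to R(Y,c)$ is a principal $\Gamma^J$-bundle.
\item Let $(Y',c')$ be another such pair. Let $Y'\to Y$ be a map taking the family $c'$ onto the family $c$, such that the image of $\Pi(Y',c')$ generates $\Pi(Y,c)$. Then pullback $R(Y,c)\to R(Y',c')$ is a closed embedding.
\item Locally, $R(Y,c)$ is represented by a smooth family of flat connections on a fixed bundle $P$, with fixed identifications $P|_\ell\cong Q$. Its tangent space is the space of pairs
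\[
(\alpha,v)\in\Omega^1(Y;\ad P)\times TX^c,\qquad d\alpha=0,\quad \alpha|_\ell=\dot\nabla(v_\ell),
\]
modulo the pairs $(d\xi,0)$ with $\xi|_c=0$. Here $d$ is the flat covariant derivative.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The groupoid $\Pi(Y,c)$ is free on $|c|-\chi(Y)$ generators, so the last factor of \eqref{eq:hol} is a power of $G$. Its map to $G^c$ is equivariant for changing the trivializations at the base points. By (T1), the fibre product is transverse.

(2) Join each circle of $J$ to a base point of $c$ by a path. This exhibits the forgetful map as the pullback of $q^J$ along the holonomies of the resulting loops. As a statement about topological spaces, this holds for every $Y$.

(3) Write each free generator of $\Pi(Y,c)$ as a word in the image of $\Pi(Y',c')$. This gives a smooth left inverse to pullback on the ambient manifolds $X^c\times\Hom(\Pi(Y,c),G)$.

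(4) Over a ball $B\subset R(Y,c)$, holonomy defines a smooth bundle over $B\times Y$, with flat connections along $Y$. The framings identify it with $B\times Q$ over each $B\times\ell$. Choose a connection in the $B$-directions which is trivial in these identifications. Radial parallel transport then gives the family.

By \eqref{eq:hol}, a tangent vector is a vector $v$ together with a class in $H^1(Y,\{\ell(0)\};\ad P)$ which agrees with $\dot\nabla(v_\ell)$ on each $\ell$. For a representative $\alpha$, we have $\alpha|_\ell-\dot\nabla(v_\ell)=d\xi_\ell$ for a unique $\xi_\ell$ vanishing at $\ell(0)$. Extend the $\xi_\ell$ to a section $\xi$ over $Y$, and replace $\alpha$ by $\alpha-d\xi$. The remaining ambiguity is the one stated.
\end{proof}

\subsection{Moduli space of a surface with boundary}

Let $\Sigma$ be a compact oriented surface without closed components, with parametrized boundary circles. A circle is \emph{outgoing} if its parametrization agrees with the boundary orientation, and \emph{incoming} otherwise. Put
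\[
N(\Sigma)=R(\Sigma,\partial\Sigma),\qquad
\omega\big((\alpha,v),(\beta,w)\big)=\int_\Sigma\langle\alpha\wedge\beta\rangle .
\]

\begin{prop}\label{prop:symp}
The form $\omega$ is symplectic.
\end{prop}

\begin{proof}
It is well defined by Stokes' theorem. By Lemma~\ref{lem:R}(4), it is locally the pullback of a constant form on an affine space of connections. So it is smooth and closed.

Let $(\alpha,v)$ lie in its kernel. Then $\alpha$ pairs to zero with all closed forms supported in the interior, so $\alpha=d\xi$ by Poincar\'e--Lefschetz duality. For a section $\zeta$ of $\ad P$, define a linear form on $TX^{\partial\Sigma}$ by
\[
\kappa_\zeta(w)=\int_{\partial\Sigma}\langle\zeta,\dot\nabla(w)\rangle .
\]
By Stokes' theorem, $\kappa_\xi$ vanishes on every $w$ which is part of a tangent vector $(\beta,w)$. These are the $w$ for which the class of $\dot\nabla(w)$ lies in the kernel of
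\[
H^1(\partial\Sigma;\ad P)\longrightarrow H^2(\Sigma,\partial\Sigma;\ad P)\cong H^0(\Sigma;\ad P)^*.
\]
In other words, they form the common kernel of the $\kappa_\zeta$ with $\zeta$ parallel. Hence $\kappa_\xi=\kappa_\zeta$ for some parallel $\zeta$. Replacing $\xi$ by $\xi-\zeta$, we may assume $\kappa_\xi=0$. On each boundary circle $d\xi=\dot\nabla(v_\ell)$, so (T2) gives $\xi|_{\partial\Sigma}=0$ and $v=0$. The tangent vector is therefore zero.
\end{proof}

Orientation-preserving diffeomorphisms respecting the parametrizations induce symplectomorphisms. In particular, attaching a collar to $\Sigma$ does not change $N(\Sigma)$. Parallel transport from the incoming to the outgoing circle identifies $N(S^1\times[0,1])$ with $\Gamma$, which thus acquires a symplectic form. Inversion is induced by the reflection of the annulus, so it is antisymplectic.

\begin{example}\label{ex:su2}
Let $G=SU(2)$, viewed as the unit quaternions, and let $B_\pi\subset\g$ be the open ball of radius $\pi$. Take $X=B_\pi\sqcup B_\pi$. On the first copy use the constant connections $\theta\,ds$ on the trivial bundle. On the second use the same connections on the bundle with clutching function $-1$. With a suitable sign convention $h=\pm\exp$, and (T1) holds.

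The eigenvalues of $\ad_\theta$ are $0$ and $\pm2i|\theta|$, so none lies in $2\pi i\zz\setminus\{0\}$. By Fourier series, a solution of $\xi'+[\theta,\xi]=v$ with $v$ constant is itself constant. This gives (T2).

If $\Sigma$ has $k$ boundary circles, $N(\Sigma)$ is a disjoint union of $2^k$ open and closed pieces. The piece where every $x_\ell$ lies in the first copy is $\N(\Sigma)$, with the symplectic form of \cite[\S4.2]{Ca}. The connections which are lost there in gluing have holonomy $-1$ along a seam. They lie over the centre of the second copy.
\end{example}

\subsection{Moduli space of a handlebody}

We write $\Sigma_c$ for a surface $\Sigma$ cut open along a family of circles $c$. Each circle gives one incoming and one outgoing boundary circle. Handlebodies are oriented and 3-dimensional, and include the ball.

\begin{prop}\label{prop:lag}
Let $H$ be a disjoint union of handlebodies, and $c\subset\partial H$ a family of circles meeting every component. Restriction embeds $R(H,c)$ as a Lagrangian submanifold of $N((\partial H)_c)$. For each circle of $c$, the two values in $X$ agree on this submanifold, and it is invariant under the diagonal action of $\Gamma$.
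\end{prop}

\begin{proof}
The boundary of a handlebody is connected and carries its fundamental group. So $(\partial H)_c$ has no closed component, and by van Kampen's theorem its fundamental groupoid generates $\Pi(H,c)$. By Lemma~\ref{lem:R}(3), restriction is a closed embedding. It is isotropic by Lemma~\ref{lem:R}(4) and Stokes' theorem on $H$. Each circle is counted twice in $(\partial H)_c$, and $\chi(\partial H)=2\chi(H)$. So the image has half the dimension, by Lemma~\ref{lem:R}(1). The last assertion holds because restriction is $\Gamma^c$-equivariant.
\end{proof}

\begin{cor}\label{cor:ham}
$\Gamma$ is a symplectic groupoid. The manifold $N(\Sigma)$ is Hamiltonian for one copy of $\Gamma$ at each outgoing circle and one copy of $\Gamma^-$ at each incoming circle.
\end{cor}

\begin{proof}
Take $H=\Sigma\times[0,1]$. Let $c$ consist of $\partial\Sigma\times\{\frac12\}$ and a copy of $\partial\Sigma$ pushed into the interior of $\Sigma\times\{0\}$. Then $(\partial H)_c$ consists of $\Sigma$ and, with reversed orientation, $\Sigma$ and one annulus for each boundary circle. The Lagrangian $R(H,c)$ is the graph of the map which glues the annuli to $\Sigma$. This map is $(m,u)\mapsto um$ at an outgoing circle, and $(u,m)\mapsto u^{-1}m$ at an incoming one. So the graph of the action is Lagrangian, with the signs stated. The same argument for an annulus, at its outgoing circle only, shows that the graph of multiplication is Lagrangian.
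\end{proof}

\section{Construction of the functor}\label{sec:functor}

\subsection{Cobordisms and their presentation}

Objects of $\Cob_{1+1+1}$ are closed oriented 1-manifolds with parametrized components. Its 1-morphisms are compact oriented surfaces with collared boundary. Its 2-morphisms are diffeomorphism classes of oriented 3-dimensional cobordisms with corners, which are products along their sides. It underlies a symmetric monoidal double category whose tight morphisms are the diffeomorphisms preserving the parametrizations, that is, the bijections of sets of components.

A diffeomorphism $\varphi$ of surfaces preserving the collars has a mapping cylinder $W_\varphi$. For $0\le k\le3$, a framed sphere $\sph\colon S^{k-1}\times D^{3-k}\to\Sigma$ away from the collars determines a $k$-handle attachment $W(\sph)\colon\Sigma\Rightarrow\Sigma(\sph)$. The following presentation is due to Juh\'asz \cite[Theorem 1.7]{Ju} for closed surfaces, and to Ha\"ioun \cite[Theorem 4.3]{Ha} in the presence of corners.

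\begin{thm}\label{thm:cerf}
For objects $C$ and $C'$, the category of 1-morphisms $C\to C'$ and 2-morphisms between them is generated by the $W_\varphi$ and the $W(\sph)$, subject to the following relations.
\begin{enumerate}
\item $W_\varphi$ is functorial in $\varphi$, and is the identity if $\varphi$ is isotopic to the identity.
\item Handle attachments are natural under diffeomorphisms.
\item Attachments along disjoint framed spheres commute.
\item If the attaching sphere of $\sph'\subset\Sigma(\sph)$ meets the belt sphere of $\sph$ transversely in one point, then $W(\sph)W(\sph')=W_\varphi$. Here $\varphi$ is the cancelling diffeomorphism, which is well defined up to isotopy.
\item For $k=1,2$, the attachment is unchanged by precomposing $\sph$ with a reflection in each factor.
\end{enumerate}
\end{thm}

\subsection{Construction on elementary morphisms}

We send an object $C$ to the family with one copy of $\Gamma$ for each component.

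A \emph{cut system} on a 1-morphism $\Sigma$ is a finite family $c$ of disjoint circles in its interior, meeting every closed component. By Corollary~\ref{cor:ham} it defines a 1-morphism
\[
\Phi(\Sigma,c)=(N(\Sigma_c),c),
\]
whose labels are the circles of $c$. Any finite number of cut systems admit another one disjoint from all of them, made of small circles.

\begin{defi}
A \emph{cut cobordism} $(\Sigma_0,c_0)\Rightarrow(\Sigma_1,c_1)$ is a cobordism $Y\colon\Sigma_0\Rightarrow\Sigma_1$ with a family of disjoint properly embedded annuli $S^1\times[0,1]$, away from the sides. Each annulus runs from a circle of $c_0$ to a circle of $c_1$, respecting the parametrizations. Let $H_Y$ be $Y$ cut open along the annuli. We call $Y$ \emph{elementary} if $H_Y$ is a disjoint union of handlebodies.
\end{defi}

The boundary of $H_Y$ contains vertical annuli: the sides of $Y$, and two copies of each cutting annulus. Let $c_Y\subset\partial H_Y$ consist of their cores, together with the circles of $c_0$ and $c_1$ which lie on no annulus. Up to collars,
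\[
(\partial H_Y)_{c_Y}=-(\Sigma_0)_{c_0}\sqcup(\Sigma_1)_{c_1}.
\]
This surface has no closed component, so $c_Y$ meets every component of $\partial H_Y$. If $Y$ is elementary, Proposition~\ref{prop:lag} shows that
\[
L(Y)=R(H_Y,c_Y)\colon\ \Phi(\Sigma_0,c_0)\Rightarrow\Phi(\Sigma_1,c_1)
\]
is a simple 2-morphism. Its persistent labels are the circles joined by annuli.

Let $Y_1$ and $Y_2$ be cut cobordisms which meet along $(\Sigma_1,c_1)$. We make $Y_1\cup Y_2$ a cut cobordism by concatenating annuli wherever possible and discarding the others.

\begin{prop}\label{prop:glue}
If $Y_1$, $Y_2$ and $Y=Y_1\cup Y_2$ are elementary, then the composition of $L(Y_1)$ and $L(Y_2)$ is embedded and equal to $L(Y)$.
\end{prop}

\begin{proof}
Let $J\subset c_1$ consist of the circles lying on no annulus of $Y_1$ or $Y_2$. These are the labels which are born in $L(Y_1)$ and die in $L(Y_2)$. A discarded annulus has one end on a circle of $c_Y$, and inherits a framing from it. So restriction defines a map
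\[
j\colon R(H_Y,c_Y\sqcup J)\longrightarrow L(Y_1)\times L(Y_2).
\]
The manifold $H_Y$ is obtained from $H_{Y_1}\sqcup H_{Y_2}$ by gluing along surfaces, each component of which contains a base point. By van Kampen's theorem and Lemma~\ref{lem:R}(3), $j$ is a closed embedding. Its image lies in the fibre product $F$ over $N((\Sigma_1)_{c_1})$.

Conversely, a point of $F$ consists of framed flat bundles on $H_{Y_1}$ and $H_{Y_2}$, with an isomorphism between them over $(\Sigma_1)_{c_1}$ preserving the framings. A circle of $c_1$ which lies on no annulus of $Y$ is born in $L(Y_1)$ or dies in $L(Y_2)$. So the framings on its two sides have the same value in $X$. We can therefore use the framings to glue each bundle to itself along the discarded annuli. The isomorphism preserves the framings, so it descends to $\Sigma_1$ cut only along the annuli of $Y$. Gluing along this surface gives a flat bundle on $H_Y$, framed along $c_Y\sqcup J$. Hence the image of $j$ is $F$.

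In the description \eqref{eq:hol}, this gluing argument uses no property of the group $G$ or of the map $h\colon X\to G$. Apply it to the group $TG$ and the map $dh\colon TX\to TG$. This replaces each moduli space by its tangent bundle, and shows that $TF$ is the fibre product of the tangent bundles.

Finally, the projection of $F$ to $N((\Sigma_0)_{c_0})\times N((\Sigma_2)_{c_2})$ is the map forgetting $J$, followed by the embedding of $L(Y)$. By Lemma~\ref{lem:R}(2) it is a principal $\Gamma^J$-bundle over $L(Y)$.
\end{proof}

Let $c\subset c^+$ be cut systems on $\Sigma$. The product $\Sigma\times[0,1]$, with annuli $c\times[0,1]$, is an elementary cut cobordism $(\Sigma,c^+)\Rightarrow(\Sigma,c)$. Write $\rho_{c^+,c}$ for its correspondence.

\begin{cor}[Gluing equals reduction]\label{cor:red}
The correspondence $\rho_{c^+,c}$ is a reduction. For nested cut systems, $\rho_{c^{++},c^+}\,\rho_{c^+,c}=\rho_{c^{++},c}$.
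\end{cor}

\begin{proof}
Put $D=c^+\setminus c$. Gluing along the framings identifies $Z_D(N(\Sigma_{c^+}))$ with $R(\Sigma_c,\partial\Sigma_c\sqcup D)$. Then $\rho_{c^+,c}$ is the graph of the map forgetting $D$, and Lemma~\ref{lem:R}(2) applies. The second assertion is a case of Proposition~\ref{prop:glue}.
\end{proof}

For disjoint cut systems $c$ and $d$, put
\[
\tau_{c,d}=\rho_{c\cup d,c}^{-1}\,\rho_{c\cup d,d}\colon\ \Phi(\Sigma,c)\Rightarrow\Phi(\Sigma,d).
\]
If $c,d,d'$ are pairwise disjoint, passing through $c\cup d\cup d'$ gives $\tau_{c,d}\tau_{d,d'}=\tau_{c,d'}$. For arbitrary $c$ and $c'$, put $\tau_{c,c'}=\tau_{c,d}\tau_{d,c'}$, with $d$ disjoint from both. Two choices of $d$ give the same result, as one sees by comparing each with a third choice disjoint from everything. In the same way,
\begin{equation}\label{eq:tau}
\tau_{c,c'}\tau_{c',c''}=\tau_{c,c''},\qquad \tau_{c^+,c}=\rho_{c^+,c}\quad\text{for }c\subset c^+.
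\end{equation}
These isomorphisms are natural under diffeomorphisms.

Now choose a cut system for each 1-morphism $\Sigma$, taking the empty one whenever possible. Let $\Phi(\Sigma)$ be the corresponding 1-morphism. For an elementary cut cobordism $Y$, let
\[
\langle Y\rangle\colon\Phi(\Sigma_0)\Rightarrow\Phi(\Sigma_1)
\]
be $L(Y)$ composed on both sides with the isomorphisms $\tau$. Under the hypotheses of Proposition~\ref{prop:glue},
\begin{equation}\label{eq:comp}
\langle Y_1\rangle\langle Y_2\rangle=\langle Y_1\cup Y_2\rangle .
\end{equation}

\begin{lemma}\label{lem:enlarge}
Let $Y^+$ be obtained from $Y$ by adding circles to the two cut systems, and adding annuli between some of the new circles. If $Y$ and $Y^+$ are elementary, then $\langle Y^+\rangle=\langle Y\rangle$.
\end{lemma}

\begin{proof}
Precede $Y^+$ by the product cobordism $(\Sigma_0,c_0)\Rightarrow(\Sigma_0,c_0^+)$. The new annuli are discarded in the union, so the union is elementary. Then follow it by the product $(\Sigma_1,c_1^+)\Rightarrow(\Sigma_1,c_1)$, which gives $Y$. Two applications of Proposition~\ref{prop:glue} yield $\rho^T_{c_0^+,c_0}\,L(Y^+)\,\rho_{c_1^+,c_1}=L(Y)$. Now use \eqref{eq:tau}.
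\end{proof}

Let $W$ be a generator of Theorem~\ref{thm:cerf}. It is a product over a part $S$ of its source $\Sigma$, namely $S=\Sigma$ for $W_\varphi$ and $S=\Sigma\setminus\im\sph$ for $W(\sph)$. Choose circles $e$ in the interior of $S$. For a 0-handle or a 3-handle, choose also circles on the sphere which is created or killed. Make these choices so as to obtain cut systems at both ends, and take the annuli $e\times[0,1]$. We call such a cut \emph{adapted}.

An adapted cut is elementary. Indeed, apart from balls, $H_W$ is the product of an interval with a surface without closed components, with at most one 1-handle attached. For a 2-handle attachment, one sees this by turning $W$ upside down. Define
\[
\Phi(W)=\langle W\rangle\quad\text{for an adapted cut.}
\]
Any two adapted cuts are disjoint from a third, and the union of two disjoint adapted cuts is adapted. By Lemma~\ref{lem:enlarge}, $\Phi(W)$ does not depend on the choice.

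\subsection{Cerf moves invariance}

We check the relations of Theorem~\ref{thm:cerf}.

\medskip
\paragraph{\underline{Diffeomorphisms, (1), (2) and (5)}}
For a cut system $c$, the correspondence $L(W_\varphi)$ is the graph of the isomorphism $\Phi(\Sigma,c)\cong\Phi(\Sigma',\varphi(c))$ induced by $\varphi$. This is functorial in $\varphi$, and is defined for all diffeomorphisms fixing the boundary. Suppose $\varphi$ is isotopic to the identity. By the fragmentation lemma \cite[Chapter 2]{Ba}, it is a product of diffeomorphisms supported in discs in the interior. For each factor, choose a cut system disjoint from its disc. The factor acts trivially on the fundamental groupoid of $\Sigma_c$, so $\Phi$ sends it to the identity. This proves (1).

The correspondence $L(Y)$ depends only on the diffeomorphism class of the cut cobordism $Y$. Together with \eqref{eq:comp}, this proves (2) and (5).

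\medskip
\paragraph{\underline{Critical point switches, (3)}}
Choose a family $e$ with a circle in each component of $\Sigma\setminus(\im\sph\cup\im\sph')$. Choose also a circle on each sphere which is created or killed. This gives adapted cuts on all four handle attachments, and the two orders of attachment have the same union as cut cobordisms.

Let $\Sigma^*$ be obtained from $\Sigma$ by surgery on those of $\sph,\sph'$ which have index $k=2$, and by deleting the spheres which are killed. Then $e$ is a cut system on $\Sigma^*$. Apart from balls, the cut-open union is $\Sigma^*_e\times[0,1]$ with 1-handles attached to its top and bottom. So the union is elementary, and \eqref{eq:comp} gives (3).

\medskip
\paragraph{\underline{Handle cancellation, (4)}}
By (1) and (2) we may isotope $\sph'$. We may thus assume that the two handles are attached over a disc $D$ in the interior of $\Sigma$. For indices $0,1$, this is a neighbourhood of the foot of the 1-handle which lies on $\Sigma$. For indices $1,2$, it is a neighbourhood of the two feet and of the arc of the attaching circle joining them. For indices $2,3$, it is a neighbourhood of the disc bounded by the attaching circle.

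The cancellation takes place over $D$, so the diffeomorphism $W(\sph)\cup W(\sph')\cong W_\varphi$ respects the product structure outside $D$. Choose a cut system $e$ outside $D$. For indices $0,1$ or $2,3$, add a small circle on the intermediate sphere, away from the 1-handle or 2-handle. This gives adapted cuts on both attachments. Their union is $W_\varphi$ with annuli $e\times[0,1]$, and with at most one extra circle at one end. It is elementary, so \eqref{eq:comp} and Lemma~\ref{lem:enlarge} give $\Phi(W(\sph))\Phi(W(\sph'))=\Phi(W_\varphi)$.

\medskip
By Theorem~\ref{thm:cerf}, $\Phi$ extends uniquely to a functor on each category of 1-morphisms.

\subsection{Horizontal composition and disjoint union}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\Sigma\colon C\to C'$ and $\Sigma'\colon C'\to C''$ have cut systems $c$ and $c'$. Then $c\sqcup C'\sqcup c'$ is a cut system on $\Sigma\cup\Sigma'$, and there is a canonical isomorphism
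\begin{equation}\label{eq:hor}
\Phi(\Sigma,c)\circ\Phi(\Sigma',c')\cong\Phi(\Sigma\cup\Sigma',\,c\sqcup C'\sqcup c').
\end{equation}
Follow it by $\tau$ to obtain the compositor $\Phi(\Sigma)\circ\Phi(\Sigma')\Rightarrow\Phi(\Sigma\cup\Sigma')$.

For an elementary $Y$ with source $(\Sigma,c)$, the isomorphisms \eqref{eq:hor} identify $L(Y)\times\Delta$ with $L(Y\cup(\Sigma'\times[0,1]))$, where the added annuli lie over $C'\sqcup c'$. The same holds on the other side. This has two consequences. First, the horizontal composite of two isomorphisms $\tau$ is again one. Second, a generator with an adapted cut remains one after $\Sigma'\times[0,1]$ is glued to it. Hence the compositor is natural with respect to generators in each variable, and so with respect to all 2-morphisms.

In the associativity axiom, both sides are the identification of a triple product with $N$ of the common cut surface, followed by isomorphisms $\tau$. They agree by \eqref{eq:tau}.

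We have $\Phi(C\times[0,1])=N(C\times[0,1])=U$, which is the unit constraint. The right unitor of $\Cob_{1+1+1}$ is the mapping cylinder of the diffeomorphism $\Sigma\cup(C'\times[0,1])\to\Sigma$ which absorbs the collar. Cut it along the annuli over $c$, and add the circles $C'$ to the cut system of its source. As in the proof of Corollary~\ref{cor:ham}, its correspondence is then the graph of $(m,u)\mapsto um$, which is $r_{\Phi(\Sigma,c)}$. Lemma~\ref{lem:enlarge} gives the right unit axiom, and the left one is symmetric.

Disjoint union is treated in the same way, starting from the canonical isomorphism $\Phi(\Sigma,c)\otimes\Phi(\Sigma',c')\cong\Phi(\Sigma\sqcup\Sigma',c\sqcup c')$. The whole construction commutes with renaming the components of objects. In each axiom of a strong symmetric monoidal double functor, both sides are the same permutation of factors followed by isomorphisms $\tau$, so they agree by \eqref{eq:tau}. By \cite{HS}, $\Phi$ is a symmetric monoidal 2-functor.

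Property (1) holds by construction, (2) is Corollary~\ref{cor:red}, and (4) is Example~\ref{ex:su2}. For (3), let $Y$ be closed and connected. If $Y$ is a surface with cut system $c$, then $Z(\Phi(Y))=R(Y,c)$. If $Y$ is a 3-manifold, $\Phi(Y)$ is represented by a word $w$ of correspondences of elementary cut cobordisms whose union is $Y$. Its strands are disjoint annuli and circles in $Y$. Gluing bundles along their framings, as in Proposition~\ref{prop:glue}, gives $Z(w)=R(Y,c)$, where $c$ has one circle for each strand.

In both cases the reduced space is $R(Y,c)/\Gamma^c$. The space $R(Y,c)\times G^c$ is the pullback of the principal $\Gamma^c$-bundle $q^c$ to $\Hom(\Pi(Y,c),G)$. Dividing by $\Gamma^c$ and $G^c$ in either order gives
\[
R(Y,c)/\Gamma^c\cong\Hom(\Pi(Y,c),G)/G^c\cong\Hom(\pi_1Y,G)/G.\qedhere
\]
\end{proof}

\begin{remark}
The functor does not depend on $X$, up to equivalence. Every argument above allows each circle to carry its own transversal. So $\Phi$ extends to the 2-category of cobordisms whose objects have a transversal attached to each component. Forgetting the transversals is a symmetric monoidal equivalence, and the two constant choices to be compared are sections of it.
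\end{remark}

\section{Lie groups do not suffice}\label{sec:nogo}

\subsection{Field theories with values in Lie groups}

Let $\MT$ be the following category. Its objects are Lie groups. A morphism $K\to K'$ is represented by a pair $(M,\Lambda)$, where $\Lambda$ is a Lie group and $M$ is a Hamiltonian $K\times\Lambda\times K'$-manifold. Pairs are taken up to isomorphism and the moves
\begin{equation}\label{eq:move}
(M,\Lambda'\times\Lambda'')\sim(M\red\Lambda',\Lambda''),
\end{equation}
where $\Lambda'$ acts freely and properly on the zero level of its moment map. The composition of $(M,\Lambda)$ and $(M',\Lambda')$ over $K'$ is $(M\times M',\Lambda\times K'\times\Lambda')$, with $K'$ acting diagonally. The identity of $K$ is $T^*K$. Write $\MT_c$ for the version in which all groups are compact.

A sequence of Hamiltonian manifolds gives such a pair, with $\Lambda$ the product of the intermediate groups. Sequences which are equal in $\Hamhat$ give equivalent pairs. So a 2-functor to $\Hamhat$ induces a functor $\Cob_{1+1}\to\MT$, and it suffices to study these. The \emph{reduced space} of an endomorphism $(M,\Lambda)$ of the trivial group is $\mu^{-1}(0)/\Lambda$. It is unchanged by \eqref{eq:move}, and it is the composition of the sequence in the sense of Cazassus's question.

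Cartesian product makes $\MT$ symmetric monoidal; compare \cite{MT,MM}. Every object is dualizable, with $T^*K$ as unit and counit. Cancelling these cotangent bundles by \eqref{eq:move} shows that the trace of $E=(M,\Lambda)\colon K\to K$ is
\[
\tr E=(M,K\times\Lambda),
\]
with $K$ acting diagonally.

The two cases of Theorem~\ref{thm:B} concern, respectively, symmetric monoidal functors from $\Cob_{1+1}$ to $\MT$, and to the idempotent completion of $\MT_c$. A functor of the second kind respects gluing, disjoint union and permutations, but may send the cylinder to any idempotent $E$. Symmetric monoidal functors preserve traces, and the torus is the trace of the cylinder. So the value of the torus is $\tr E$, where $E$ is an identity in the first case. Theorem~\ref{thm:B} therefore follows from Propositions~\ref{prop:id} and~\ref{prop:idem} below.

\begin{prop}\label{prop:id}
Let $K$ be any Lie group. If the reduced space of $\tr(T^*K)$ is compact Hausdorff, then it is finite.
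\end{prop}

\begin{proof}
This space is $\{(k,\xi)\in K\times\kk^*:\Ad_k^*\xi=\xi\}/K$. It has $\kk^*/K$ as a retract, so $\kk^*/K$ is compact Hausdorff. The images of the open balls about $0$ form an open cover, so some ball meets every coadjoint orbit. By scaling, every ball about $0$ does. Thus $0$ lies in the closure of every orbit. Orbits are closed, so $\kk^*=0$. The reduced space is then discrete, and hence finite.
\end{proof}

\subsection{The trace of an idempotent}

\begin{lemma}\label{lem:exact}
Let $(P,\omega,\mu)$ be a Hamiltonian manifold for a compact group $K$, and suppose $Z=\mu^{-1}(0)$ is compact. Then $H^2_K(Z;\qq)$ is finite-dimensional, and $H^2_K(Z;\rr)=H^2_K(Z;\qq)\otimes\rr$. If the class of the equivariant symplectic form restricts to zero in $H^2_K(Z;\rr)$, then $Z/K$ is finite.
\end{lemma}

\begin{proof}
By the local normal form \cite[\S2]{SL}, $Z$ is locally a product of a ball and a cone, so it is locally contractible. Let $V$ be a compact, highly connected free $K$-manifold. Then $V\times_KZ$ is a compact, locally contractible subset of the manifold $V\times_KP$. So it is a Euclidean neighbourhood retract and has finitely generated homology \cite[Theorem A.7 and Corollary A.8]{Hat}. This gives the first assertions. It also shows that a class vanishing on $V\times_KZ$ vanishes on a neighbourhood, which we may take of the form $V\times_KO$ with $O\supset Z$ open and invariant.

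If the class vanishes, the Cartan model thus gives an invariant 1-form $\lambda$ on $O$ with $d\lambda=\omega$ and $\lambda(\xi_P)=\pm\langle\mu,\xi\rangle$ for $\xi\in\kk$. In particular $\lambda$ is horizontal along $Z$.

There are finitely many components of $Z$. Replacing $K$ by the stabilizer of one of them and shrinking $O$, we may assume that $Z$ and $O$ are connected. Sjamaar \cite[\S\S3 and 7]{Sj} considers the forms on the top stratum of $Z/K$ which are induced by invariant forms on $O$. He proves that, if $Z/K$ is compact and its top stratum has positive dimension, the reduced symplectic form is not the differential of such a form. But $\lambda$ induces a primitive. So the top stratum is a point. It is dense, so $Z/K$ is a point.
\end{proof}

\begin{prop}\label{prop:idem}
Let $E$ be an idempotent in $\MT_c$. If the reduced space of $\tr E$ is compact, then it is finite.
\end{prop}

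\begin{proof}
Write $E=(M,\Lambda)\colon K\to K$, and let $e\in H^2_{K\times\Lambda\times K}(M;\rr)$ be the class of the equivariant symplectic form. For $n\ge2$, the trace of $E^n$ is represented by the necklace $(M^n,K_n)$, with $K_n=(K\times\Lambda)^n$. Let $Z_n\subset M^n$ be its zero level. Since $E^n=E$, the space $Z_n/K_n$ is the reduced space of $\tr E$. In particular $Z_n$ is compact.

Put $V_n=H^2_{K_n}(Z_n;\qq)$. Let $e_{n,j}\in V_n\otimes\rr$ be the pullback of $e$ by the projection to the $j$-th factor. The class of the equivariant symplectic form of $M^n$ restricts to
\[
w_n=e_{n,1}+\dots+e_{n,n}.
\]
Rotation of the necklace gives an action of $\zz/n$ on $V_n$, which permutes the classes $e_{n,j}$ transitively.

There is a chain of isomorphisms and moves \eqref{eq:move} from $E^{n-1}$ to $E$. Apply it to the last $n-1$ factors of the necklace, leaving the first factor untouched. Each move replaces the zero level by the base of a principal $\Lambda'$-bundle, and divides the group by $\Lambda'$. So it induces an isomorphism in equivariant cohomology. This isomorphism commutes with pullback from the first factor. It also matches the equivariant symplectic classes, because the reduced equivariant form pulls back to the restriction of the original one. We obtain an isomorphism
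\[
V_n\cong V_2\qquad\text{under which}\qquad w_n\leftrightarrow w_2,\quad e_{n,1}\leftrightarrow e_{2,1}.
\]

Now let $n$ be a prime greater than $\dim V_2+1$. A nontrivial rational representation of $\zz/n$ has dimension at least $n-1$, so $\zz/n$ acts trivially on $V_n$. Hence all the $e_{n,j}$ are equal, and $w_n=n\,e_{n,1}$. Therefore
\[
w_2=n\,e_{2,1}\qquad\text{for every large prime }n.
\]
Two different primes give $e_{2,1}=0$, and so $w_2=0$. By Lemma~\ref{lem:exact}, $Z_2/K_2$ is finite.
\end{proof}

This completes the proof of Theorem~\ref{thm:B}.

\section{Future directions}\label{sec:future}

\subsection{Floer homology and dimension four}
We have not defined 3-morphisms. The manifolds $N(\Sigma)$ are symplectic, but they are in general noncompact, and their symmetries form a groupoid. The program of \cite[\S6.3]{Ca} would need a Floer theory which takes both features into account. Theorem~\ref{thm:A} supplies its geometric input, with no deleted submanifolds to control.

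\subsection{Dimension zero}
A transversal is chosen for the whole circle, and we do not know how to assemble it from data on intervals. So we have no counterpart, in smooth symplectic manifolds, of the extension to points obtained in \cite{CHS}.

\end{document}
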